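\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[]{N\'eel Order in Weakly Coupled Spin-1/2 Layers via an Energy Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-$\frac12$ Heisenberg antiferromagnet on a stack of square lattices with interlayer coupling $r$. Kennedy, Lieb and Shastry proved N\'eel order for $0.16\le r\le 1$. We prove it for every $0<r\le 2\cdot10^{-4}$, up to temperatures of order $1/\log(1/r)$. The main step is an explicit lower bound for the order of the stack in terms of the staggered magnetization $m_0$ of one layer. The same bound reduces the remaining values of $r$ to the inequality $m_0\ge0.302$.
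\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that a stack of spin-$\frac12$ antiferromagnetic layers has N\'eel order at zero and at positive temperature for arbitrarily weak coupling between the layers. Our approach is to compare two amounts of energy. Aligning ordered layers gains an amount proportional to the coupling $r$. A state without long-range order can gain only $O(r^{3/2})$, which we show by treating the neighbors of a layer as an external field acting on it. The comparison involves an auxiliary function and, since the structure factor is non-negative, nothing is lost where that function is negative. An explicit choice gives constants that can be checked by hand.

\subsection{Background}
Let $\Lambda=(\Z/L\Z)^3$ with $L\ge4$ even, and place a spin-$\frac12$ operator $S_x=(S^1_x,S^2_x,S^3_x)$ at each site. For $0\le r\le1$ let
\[
H=\sum_{x\in\Lambda}\big(S_x\cdot S_{x+e_1}+S_x\cdot S_{x+e_2}+r\,S_x\cdot S_{x+e_3}\big).
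\]
We write $\langle\,\cdot\,\rangle$ for the Gibbs state at temperature $T=1/\beta$. For $T=0$ we take its limit as $T\downarrow0$ with $L$ fixed. The staggered spins are $N_x=(-1)^{x_1+x_2+x_3}S_x$, and the system has \emph{N\'eel order} if
\[
\sigma(r,T):=\liminf_{L\to\infty}\Big\langle\Big|L^{-3}\sum_{x\in\Lambda}N_x\Big|^2\Big\rangle>0.
\]

Let $f_{r,T}(h)$ be the limiting free energy per site of $H-h\sum_xN^3_x$, which for $T=0$ is the ground state energy per site. It is even and concave in $h$. The spontaneous staggered magnetization is
\[
m(r,T):=\lim_{h\downarrow0}\frac{f_{r,T}(0)-f_{r,T}(h)}{h},
\]
so that $m_0:=m(0,0)$ is the ground state magnetization of the square lattice. By a theorem of Koma and Tasaki \cite{KT},
\begin{equation}\label{KT}
\sigma(r,T)\le m(r,T)^2 .
\end{equation}
The same theorem bounds the corresponding order parameter of the two-dimensional ground states by $m_0^2$.

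It is \emph{expected} that $\sigma(r,T)>0$ for every $0<r\le1$ and all low temperatures, and that the transition temperature is of order $1/\log(1/r)$ as $r\to0$; see \cite{CHN,Y}. Very small $r$ is the regime of physical interest, since the effective interlayer coupling in undoped cuprates such as $\mathrm{La_2CuO_4}$ is of order $10^{-5}$.

The rigorous results rest on the infrared bounds of Fr\"ohlich, Simon and Spencer \cite{FSS}, which Dyson, Lieb and Simon \cite{DLS} extended to quantum spins. In 1988 Kennedy, Lieb and Shastry \cite{KLS} proved that
\begin{equation}\label{KLS}
\sigma(r,0)>0\qquad\text{for }0.16\le r\le1.
\end{equation}
Their criterion fails for small $r$, as it does for a single layer. The single layer was settled only recently, and we use the following two results about it.

\begin{itemize}
\item[(A)] Chadha, Wang, Nosov, Scheer and Khalaf \cite[eq.~(26)]{C} gave a computer-assisted proof that the ground states on the even tori $(\Z/L\Z)^2$ satisfy
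\[
\liminf_{L\to\infty}\Big\langle\Big(L^{-2}\sum_xN^1_x\Big)^2\Big\rangle\ge7.63\cdot10^{-4}.
\]
\item[(B)] Mishra and Senthilkumar \cite[Corollary 1.3]{MS} extended this to all energy minimizers. Let $\omega$ be a state on $\Z^2$ that minimizes the energy density and is invariant under translations, symmetries of the square, spin rotations and time reversal. Then the positive measure with Fourier coefficients $\omega(S^1_0S^1_x)$ has an atom of mass at least $0.00076$ at $(\pi,\pi)$.
\end{itemize}
Summing (A) over the three spin components and applying \cite{KT}, we get
\begin{equation}\label{m0}
m_0^2\ge0.00228.
\end{equation}

For the Ising model, order in one layer passes to the stack by the Griffiths inequalities. No such monotonicity is available here, because antiferromagnetic bonds can destroy order by forming singlets. Theorem \ref{thm:transfer} below limits how much order they can destroy.

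\section{Main Results}

Our first theorem answers the question for weak coupling.

\begin{theorem}\label{thm:main}
Let $0<r\le2\cdot10^{-4}$. For $0\le T\le10^{-5}r$ we have
\[
\sigma(r,T)\ge9\cdot10^{-5}.
\]
Moreover, there is an absolute constant $c>0$ such that the same bound holds for $0\le T\le c/\log(1/r)$.
\end{theorem}

The best previous result known to us is \eqref{KLS}. We are not aware of an earlier proof of order for any $0<r<0.16$, even in the ground state. The first part of the theorem does not use (B). It follows from \eqref{m0} and the next inequality, whose proof uses neither (A) nor (B).

\begin{theorem}\label{thm:transfer}
For $0<r\le0.16$ and $T\ge0$ we have
\[
\sigma(r,T)\ge m_0^2-0.1483\sqrt r-\Big(0.16+0.02\log\frac1r\Big)r-\frac{2T}{r}.
\]
\end{theorem}

The leading term is sharp. Indeed, $|f_{r,0}-f_{0,0}|\le3r/4$, so for every $h>0$ concavity gives
\[
m(r,0)\le\frac{f_{0,0}(0)-f_{0,0}(h)+3r/2}{h}.
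\]
Letting $r\to0$, then $h\to0$, and using \eqref{KT}, we arrive at the following.

\begin{corollary}
We have $\sigma(r,0)\to m_0^2$ as $r\downarrow0$.
\end{corollary}

We do not prove order in the window $2\cdot10^{-4}<r<0.16$. However, the amount subtracted in Theorem \ref{thm:transfer} at $T=0$ increases with $r$, and at $r=0.16$ it is less than $0.0908<0.302^2$. Together with \eqref{KLS}, this reduces the whole window to one inequality for the square lattice.

\begin{corollary}
If $m_0\ge0.302$, then $\sigma(r,0)>0$ for every $0<r\le1$.
\end{corollary}

Quantum Monte Carlo simulations give $m_0\approx0.307$ \cite{S}. The hypothesis is therefore expected to hold, although it is far beyond the proved bound \eqref{m0}.

\subsection{Results for the temperature scale}
The order parameter is governed by the product $T\log(1/r)$.

\begin{theorem}\label{thm:log}
As $(r,T)\to(0,0)$ with $r>0$, we have
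\[
\sigma(r,T)\ge0.00228-\frac{3}{4\pi}\,T\log\frac1r-o(1).
\]
For all $0<r<1$ and $T>0$, we have
\[
\sigma(r,T)\le\frac{\pi}{2\,T\log(1/r)}.
\]
\end{theorem}

Thus the transition temperature is at least $0.0095/\log(1/r)$ for small $r$. For fixed $0<\eta<0.00228$, the supremum of the temperatures at which $\sigma(r,T)\ge\eta$ has exact order $1/\log(1/r)$. We do not show that $\sigma$ vanishes above this scale.

The lower bound combines (B) with the infrared bound and a compactness argument. For this reason the $o(1)$, and the constant $c$ in Theorem \ref{thm:main}, are not explicit. The upper bound is the classical argument of Mermin and Wagner \cite{MW}, included for comparison.

\subsection{Results for a single layer}
At $r=0$ there is no order for $T>0$ \cite{MW}, but Chakravarty, Halperin and Nelson \cite{CHN} predicted a correlation length exponential in $1/T$. For an integer $R\ge1$ let $Q_R=\{1,\dots,R\}^2\times\{0\}$ and
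\[
B_R(r,T):=\liminf_{L\to\infty}\Big\langle\Big|R^{-2}\sum_{x\in Q_R}N_x\Big|^2\Big\rangle .
\]

\begin{theorem}\label{thm:plane}
As $T\to0$ we have, uniformly in $R\ge1$,
\[
B_R(0,T)\ge0.00228-\frac{3}{2\pi}\,T\log R-o(1).
\]
\end{theorem}

In particular, at low temperature a single layer remains ordered on squares of side up to $\exp(0.0047/T)$.

\section{Derivation of the optimization problem}\label{sec:derive}

We write momenta as $k=(p,\theta)$ with $p\in[-\pi,\pi]^2$ and $\theta\in[-\pi,\pi]$. The measures $\mathrm{d}k$, $\mathrm{d}p$ and $\mathrm{d}\theta$ are normalized to have total mass $1$. For a function $F$ we let $[F]=L^{-3}\sum_kF(k)$ be its average over the momenta of $\Lambda$, and $F_+=\max(F,0)$. Put
\[
s(t)=2-2\cos t,\qquad\la(p)=s(p_1)+s(p_2),\qquad D(k)=\la(p)+r\,s(\theta).
\]
Suppose that $r>0$, that $F$ is continuous off the line $p=0$, and that $|F|\le C/D$. Then
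\begin{equation}\label{riemann}
L^{-3}\sum_{k\ne0}F(k)\to\int F\dd k\qquad(L\to\infty),
\end{equation}
because $D(k)\ge4r|k|^2/\pi^2$ and $|k|^{-2}$ is integrable in three dimensions.

The structure factor
\[
G(k)=\sum_{x\in\Lambda}e^{-ik\cdot x}\langle N_0\cdot N_x\rangle
\]
is even and non-negative, and $\sigma(r,T)=\liminf_LL^{-3}G(0)$.

The first two lemmas are standard \cite{DLS,FILS,KLS}. We include proofs because we need the first for all three spin components at once, and the second with explicit constants.

\begin{lemma}\label{lem:GD}
Let $K=\sum J_{xy}S_x\cdot S_y$, summed over the nearest-neighbor bonds of an even torus of dimension $2$ or $3$, where $J_{xy}>0$ depends only on the direction of the bond. Let $(-\Delta v)_x=\sum_yJ_{xy}(v_x-v_y)$. For every $\R^3$-valued function $h$ with $\sum_xh_x=0$ we have
\[
\Tr\exp\Big(-\beta K+\beta\sum_xh_x\cdot N_x\Big)\le\exp\Big(\frac\beta2\sum_xh_x\cdot\big((-\Delta)^{-1}h\big)_x\Big)\Tr e^{-\beta K}.
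\]
\end{lemma}

\begin{proof}
For $\R^3$-valued $v$ put
\[
K(v)=\frac12\sum J_{xy}|N_x-N_y-v_x+v_y|^2,\qquad Z(v)=\Tr e^{-\beta K(v)}.
\]
The operator $K(0)$ differs from $K$ by a constant. Expanding the squares with $h=-\Delta v$, we see that the claim is $Z(v)\le Z(0)$.

Cut the torus into two halves by a reflection $x\mapsto x'$ through bonds, and conjugate each spin in the right half by the second Pauli matrix. This replaces $S$ by $-\overline S$, where the bar is entrywise complex conjugation. Since $x$ and $x'$ have opposite parity, $N_{x'}$ becomes $\overline{N_x}$ acting on the right half.

Let $v^-$ be the restriction of $v$ to the left half, and $v^+$ the reflection of its restriction to the right half. As $v$ is real,
\[
-\beta K(v)=X(v^-)\otimes1+1\otimes\overline{X(v^+)}+\sum_iC_i(v^-)\otimes\overline{C_i(v^+)}.
\]
Here $X$ collects the terms acting on one half, and the $C_i$ are the components of $\sqrt{\beta J_{xx'}}\,(N_x-v_x)$ for $x$ next to the cut. By the Trotter formula, $Z(v)$ is a limit of sums of products of a left trace and a conjugated right trace. The Cauchy--Schwarz inequality gives
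\[
Z(v)^2\le Z(v^-,v^-)\,Z(v^+,v^+).
\]

The function $Z$ depends only on the gradient of $v$ and tends to $0$ as the gradient grows, so it attains its maximum. Choose a maximizer with the fewest bonds on which $v_x\ne v_y$. If there is such a bond, reflect through it. Both symmetrized functions are then maximizers and one of them has fewer such bonds, a contradiction. Hence a constant function is a maximizer.
\end{proof}

\begin{lemma}\label{lem:IR}
For $0\le r\le1$, $T\ge0$ and $D(k)>0$ we have
\[
0\le G(k)\le U(k):=3\sqrt{\frac{1+2r/3}{2D(k)}}+\frac{3T}{D(k)}.
\]
\end{lemma}

\begin{proof}
We may assume $r,T>0$, since the other cases follow by letting $r\downarrow0$ and then $T\downarrow0$ with $L$ fixed. Let $Y=L^{-3/2}\sum_xe^{ik\cdot x}N^3_x$, so that $G(k)=3\langle Y^*Y\rangle=3\langle YY^*\rangle$. Let
\[
b=\int_0^1\langle Y^*e^{-t\beta H}Ye^{t\beta H}\rangle\dd t,\qquad q=\big\langle[Y^*,[H,Y]]\big\rangle .
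\]
Expanding Lemma \ref{lem:GD} to second order in $h$, for the real and imaginary parts of a plane wave, gives $b\le T/D(k)$.

In an eigenbasis of $H$, the numbers $b$, $\beta q$ and $G(k)/3$ are the integrals of $1$, $u^2$ and $\frac u2\coth\frac u2$ against one positive measure, where $u$ is $\beta$ times an energy difference. Since $\frac u2\coth\frac u2\le1+\frac{|u|}2$, the Cauchy--Schwarz inequality yields
\[
\frac{G(k)}3\le b+\frac12\sqrt{\beta bq}\le\frac T{D(k)}+\frac12\sqrt{\frac q{D(k)}}.
\]

Put $\varepsilon_j=-\frac13\langle S_0\cdot S_{e_j}\rangle$ and $(J_1,J_2,J_3)=(1,1,r)$. Computing the commutators, we find
\[
q=\sum_{j=1}^34J_j\,\varepsilon_j(1+\cos k_j).
\]
The scalar product of a spin $\frac12$ with a sum of $n$ others is at least $-(n+2)/4$, as used by Anderson \cite{A}. The case $n=4$ gives $\varepsilon_1=\varepsilon_2\le\frac18$, and $n=2$ gives $\varepsilon_3\le\frac16$. Thus $q\le2+4r/3$.
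\end{proof}

\subsection{Bounding $\sigma(r,T)$ in terms of $m_0$}
Let $H_2$ be the Hamiltonian of the layer $x_3=0$, let $E_2$ be its lowest eigenvalue, and let
\[
\delta=L^{-2}\big(\langle H_2\rangle-E_2\big)\ge0
\]
be the excess energy per site of that layer. We bound $\delta$ from above and from below.

\begin{lemma}\label{lem:upper}
We have $\delta\le\frac34r+T\log2$. Moreover, for fixed $r$ and $T$, as $L\to\infty$,
\[
\delta\le r\,[G\cos\theta]-r\,m_0^2+T\log2+o(1).
\]
\end{lemma}

\begin{proof}
Let $E_3$ be the lowest eigenvalue of $H$. The free energy is at most $E_3$ and the entropy is at most $L^3\log2$, so $\langle H\rangle\le E_3+TL^3\log2$. By translation invariance,
\[
L^{-3}\langle H\rangle=L^{-2}E_2+\delta-r\,[G\cos\theta].
\]
Therefore
\begin{equation}\label{energy}
\delta\le r\,[G\cos\theta]+L^{-3}E_3-L^{-2}E_2+T\log2 .
\end{equation}

For $h\ge0$ let $\psi$ be a ground state of $H_2-h\sum_xN^3_x$, with eigenvalue $E_2(h)$. By evenness and concavity, $E_2(h)\le E_2$. Let $\mu\le\frac12$ be the expectation of $L^{-2}\sum_xN^3_x$ in $\psi$. Then
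\[
E_2\le(\psi,H_2\psi)=E_2(h)+h\mu L^2\le E_2+\tfrac12hL^2 .
\]
For $h>0$, the first inequality and the concavity of $f_{0,0}$ give $\liminf_L\mu\ge m_0$.

Now put $\psi$ on the even layers and its time reversal on the odd layers. Time reversal preserves $H_2$ and reverses every spin. A vertical bond above $x$ therefore has energy $-r|(\psi,S_x\psi)|^2$, and the Cauchy--Schwarz inequality gives
\[
L^{-3}E_3\le L^{-2}E_2+\tfrac12h-r\mu^2 .
\]
Insert this in \eqref{energy}. Taking $h=0$ and using $[G\cos\theta]=-\langle S_0\cdot S_{e_3}\rangle\le\frac34$ proves the first claim. Letting $L\to\infty$ and then $h\downarrow0$ proves the second.
\end{proof}

Let $\A$ be the class of continuous periodic functions $\varphi:[-\pi,\pi]^2\to\R$ such that
\begin{enumerate}
\item $\varphi(-p)=\varphi(p)$;
\item $\varphi^2\le C\la$ for some constant $C$.
\end{enumerate}
In particular $\varphi(0)=0$, and we give $\varphi^2/\la$ the value $0$ at $p=0$. The next lemma says that a layer must pay in energy for being correlated with its neighbors at nonzero momentum.

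\begin{lemma}\label{lem:lower}
For every $\varphi\in\A$ we have
\[
\delta\ge r\,[\varphi\,G\cos\theta]-\frac{r^2}{2}\Big[\frac{\varphi^2}{\la}\Big(G\cos^2\theta+\frac12\Big)\Big].
\]
\end{lemma}

\begin{proof}
In this proof $x,y,y'$ range over the layer $x_3=0$. Letting $\beta\to\infty$ in the two-dimensional case of Lemma \ref{lem:GD}, we obtain the operator inequality
\begin{equation}\label{opineq}
H_2-E_2\ge\sum_xh_x\cdot N_x-\frac12\sum_xh_x\cdot\big((-\Delta)^{-1}h\big)_x
\end{equation}
for all real $h$ with sum zero. Here $-\Delta$ has symbol $\la(p)$.

We would like to build $h$ from the operators $M_y=N_{y+e_3}+N_{y-e_3}$, but their components do not commute. We replace them by classical vectors using spin coherent states, as in Lieb \cite{L}.

For a unit vector $\Omega$, let $P(\Omega)=\frac12+\Omega\cdot S$ be the projection onto spin up along $\Omega$, and let $\mathrm{d}\Omega$ be the uniform probability measure on the sphere. For two spins $S$ and $S'$, let $\Pi=\frac34+S\cdot S'$ be the projection onto the triplet. Since $\int\Omega^i\Omega^j\dd\Omega$ equals $\frac13$ for $i=j$ and $0$ otherwise, and odd moments vanish,
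\[
3\int P(\Omega)\otimes P(\Omega)\dd\Omega=\Pi,\qquad3\int2\Omega\,P(\Omega)\otimes P(\Omega)\dd\Omega=S+S'.
\]
Give the vector $2\Omega$ the weight $3P(\Omega)\otimes P(\Omega)\dd\Omega$, and give the vector $0$ the weight $1-\Pi$. This defines a positive operator-valued measure on $\R^3$ with total mass $1$ and mean $S+S'$. The integral of the squared length is $4\Pi=|S+S'|^2+2\Pi$.

Take the tensor product of these measures over the disjoint pairs $\{y+e_3,y-e_3\}$, and denote integration against it by $\mathcal I$. Let $n_y\in\R^3$ be the vector attached to the pair at $y$, multiplied by the common staggering sign of its two sites. Then
\begin{equation}\label{moments}
\mathcal I(n_y)=M_y,\qquad\mathcal I(n_y\cdot n_{y'})=M_y\cdot M_{y'}+2\,\Pi_y\mathbf 1_{y=y'}.
\end{equation}

Let $\check\varphi(x)=L^{-2}\sum_p\varphi(p)e^{ip\cdot x}$. It is real and has sum zero, so \eqref{opineq} applies to
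\[
h_x=\frac r2\sum_y\check\varphi(x-y)\,n_y .
\]
The measure is positive and acts only on the layers $x_3=\pm1$, while \eqref{opineq} acts on the layer $x_3=0$. The inequality is therefore preserved when we apply $\mathcal I$ and then the Gibbs state.

By \eqref{moments} and translation invariance, the linear term becomes
\[
\frac r2\sum_{x,y}\check\varphi(x-y)\langle N_x\cdot M_y\rangle=rL^2\,[\varphi\,G\cos\theta].
\]
For the quadratic term we use
\[
\big\langle\mathcal I(n_y\cdot n_{y'})\big\rangle=\Big[e^{ip\cdot(y-y')}\big(4G\cos^2\theta+2\langle\Pi_0\rangle\big)\Big],
\]
which gives
\[
\Big\langle\mathcal I\Big(\sum_xh_x\cdot\big((-\Delta)^{-1}h\big)_x\Big)\Big\rangle=r^2L^2\Big[\frac{\varphi^2}{\la}\Big(G\cos^2\theta+\frac{\langle\Pi_0\rangle}2\Big)\Big].
\]
Since $\langle\Pi_0\rangle\le1$, dividing by $L^2$ completes the proof.
\end{proof}

For $\varphi\in\A$ we define the auxiliary function
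\[
\Phi(k)=(1-\varphi(p))\cos\theta+\frac{r\,\varphi(p)^2}{2\la(p)}\cos^2\theta
\]
and the functional
\[
\F(\varphi)=\int U\,\Phi_+\dd k+\frac r4\int\frac{\varphi^2}{\la}\dd p .
\]

\begin{lemma}\label{lem:functional}
Let $\varphi\in\A$, $0<r\le1$ and $T\ge0$. Then
\[
\sigma(r,T)\ge m_0^2-\F(\varphi)-\frac{T\log2}{r}.
\]
\end{lemma}

\begin{proof}
Eliminating $\delta$ between Lemmas \ref{lem:upper} and \ref{lem:lower} and dividing by $r$, we get
\[
m_0^2-\frac{T\log2}r-o(1)\le[G\,\Phi]+\frac r4\Big[\frac{\varphi^2}{\la}\Big].
\]
Since $\Phi(0)=1$, the term $k=0$ of $[G\,\Phi]$ is $L^{-3}G(0)$. For $k\ne0$ we have $G\Phi\le U\Phi_+$ by Lemma \ref{lem:IR}. As $\Phi$ is bounded, we may let $L\to\infty$ using \eqref{riemann}.
\end{proof}

\subsection{Bounding $\sigma(r,T)$ and $B_R(0,T)$ in terms of local order}
For an integer $\ell\ge1$ consider the normalized Fej\'er kernel
\[
K_\ell(p)=\Big|\ell^{-2}\sum_{x\in Q_\ell}e^{i(p_1x_1+p_2x_2)}\Big|^2,
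\]
which satisfies $0\le K_\ell\le1=K_\ell(0)$.

\begin{lemma}\label{lem:block}
For $0<r\le1$, $T\ge0$ and $\ell,R\ge1$ we have
\begin{align}
\sigma(r,T)&\ge B_\ell(r,T)-\int K_\ell\,U\dd k,\label{block1}\\
B_R(0,T)&\ge B_\ell(0,T)-\int(K_\ell-K_R)_+\,U\dd p,\label{block2}
\end{align}
where in \eqref{block2} the function $U$ is taken at $r=0$. Moreover, for each fixed $\ell$,
\begin{equation}\label{block3}
\liminf_{(r,T)\to(0,0)}B_\ell(r,T)\ge0.00228,
\end{equation}
where the value $r=0$ is allowed.
\end{lemma}

\begin{proof}
The expectation in the definition of $B_\ell$ equals $[K_\ell G]$. Separating the term $k=0$ and using Lemma \ref{lem:IR} and \eqref{riemann} gives \eqref{block1}.

For \eqref{block2}, apply Lemma \ref{lem:IR} to $[(K_\ell-K_R)G]$, in which the terms with $p=0$ vanish. Since $K_\ell-K_R=O(\la)$, we have $(K_\ell-K_R)_+U=O(|p|^{-1})$. The two-dimensional Riemann sums therefore converge.

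For \eqref{block3}, take any sequences $r_j\to0$, $T_j\to0$ and $L_j\to\infty$, and restrict the Gibbs states to the layer $x_3=0$. Along a subsequence they converge on local observables to a state $\omega$ on $\Z^2$, which inherits all the symmetries listed in (B). By the first bound in Lemma \ref{lem:upper}, its energy density is $\lim L^{-2}E_2=f_{0,0}(0)$, the minimal one. If $\mu_\omega$ is the measure in (B), then
\[
\omega\Big(\Big|\ell^{-2}\sum_{x\in Q_\ell}N_x\Big|^2\Big)=3\int K_\ell\big(p-(\pi,\pi)\big)\dd\mu_\omega(p)\ge3\cdot0.00076.
\]
As the sequences were arbitrary, \eqref{block3} follows.
\end{proof}

\section{Explicitly evaluating the bounds}

All the integrals over $p$ that we need are controlled by one estimate. Let $\nu$ be the positive measure on $(0,4]$ given by
\[
\int g\dd\nu=\frac1{4\pi}\int_0^4\Big(\frac1{\sqrt{1-t/4}}-1\Big)g(t)\dd t+\Big(1-\frac3\pi\Big)g(4).
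\]
Its total mass is $1-2/\pi$. The function $(1-u)^{-1/2}-1$, integrated over $[0,1]$ against $u^{-1}$ and $u^{-3/2}$, gives $2\log2$ and $2$ respectively. Hence
\begin{equation}\label{nu}
\int\frac{\mathrm{d}\nu}{t}=\frac{\log2}{2\pi}+\frac{1-3/\pi}4<0.1216,\qquad\int\frac{\mathrm{d}\nu}{t^{3/2}}=\frac1{4\pi}+\frac{1-3/\pi}8<0.08522 .
\end{equation}

\begin{lemma}\label{lem:dos}
If $g$ is non-negative and non-increasing on $(0,8]$, then
\[
\frac1{4\pi}\int_0^4g(t)\dd t\le\int g(\la(p))\dd p\le\frac1{4\pi}\int_0^8g(t)\dd t+\int g\dd\nu .
\]
\end{lemma}

\begin{proof}
Let $V(t)$ be the measure of the set $\{\la\le t\}$. For $t\le4$, the substitution $y_j=2\sin(p_j/2)$ gives
\[
V(t)=\frac1{4\pi^2}\int_{|y|^2\le t}\frac{\mathrm{d}y_1\dd y_2}{\sqrt{(1-y_1^2/4)(1-y_2^2/4)}}.
\]
The product under the root lies between $1-|y|^2/4$ and $1$, so
\[
\frac t{4\pi}\le V(t)\le\frac t{4\pi}+\nu\big((0,t]\big).
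\]
The shift by $(\pi,\pi)$ exchanges $\la$ and $8-\la$. For $4\le t\le8$ we therefore have
\[
V(t)=1-V(8-t)\le\frac t{4\pi}+1-\frac2\pi,
\]
so the upper bound holds there too. Writing $g$ as a superposition of indicator functions of intervals $(0,t]$ finishes the proof.
\end{proof}

Apply the lemma to $g(t)=1/(t+rs(\theta))$. Using $s\le4$, the identity $\int\log s(\theta)\dd\theta=0$ and \eqref{nu}, we obtain for $0<r\le1$
\begin{equation}\label{green}
\frac1{4\pi}\log\frac1r\le\int\frac{\mathrm{d}k}{D}\le\frac1{4\pi}\log\frac{12}r+0.1216\le\frac1{4\pi}\log\frac1r+0.32 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:transfer}}
We choose $\varphi$ so that $\Phi\le0$ whenever $\cos\theta\le0$. For $x\ge0$ let
\[
a(x)=\frac1{1+x+\sqrt{x^2+2x}}\le\frac1{1+2x}.
\]
This is the decreasing solution of $(1-a)^2=2xa$ with values in $(0,1]$. Take
\[
\varphi(p)=1-a(\la(p)/r).
\]
Then $r\varphi^2/(2\la)=a(\la/r)$ for $p\ne0$. Hence $\varphi\in\A$, and
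\[
\Phi(k)=a(\la(p)/r)\cos\theta\,(1+\cos\theta)\qquad(p\ne0).
\]

Let $w(\theta)=\cos\theta\,(1+\cos\theta)$ for $|\theta|\le\pi/2$, and $w(\theta)=0$ otherwise. Since $\Phi_+=a(\la/r)\,w\le2$ for $p\neq0$, we have
\begin{equation}\label{split}
\F(\varphi)\le\sqrt{1+\frac{2r}3}\;I_1+I_2+6T\int\frac{\mathrm{d}k}D,
\end{equation}
where
\[
I_1=\frac3{\sqrt2}\iint\frac{w(\theta)\,a(\la/r)}{\sqrt{\la+rs(\theta)}}\dd p\dd\theta,\qquad I_2=\frac12\int a(\la/r)\dd p .
\]

To estimate $I_1$, put $y=\sqrt{s(\theta)}=2|\sin(\theta/2)|$, which lies in $[0,\sqrt2]$ on the support of $w$. Lemma \ref{lem:dos}, the bound $a(t/r)\le r/(2t)$ and \eqref{nu} give
\[
\int\frac{a(\la/r)}{\sqrt{\la+ry^2}}\dd p\le\frac{\sqrt r}{2\pi}\,j(y)+0.04261\,r,\qquad j(y):=\frac12\int_0^\infty\frac{a(x)}{\sqrt{x+y^2}}\dd x .
\]
For $0<\alpha<1$ we have $a(x)\ge\alpha$ exactly when $x\le(1-\alpha)^2/(2\alpha)$. Thus
\[
j(y)=\int_0^1\Bigg(\sqrt{\frac{(1-\alpha)^2}{2\alpha}+y^2}-y\Bigg)\dd\alpha .
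\]
This function is convex in $y$, and
\[
j(0)=\int_0^1\frac{1-\alpha}{\sqrt{2\alpha}}\dd\alpha=\frac{2\sqrt2}3,\qquad j(\sqrt2)=\int_0^1\frac{1+\alpha}{\sqrt{2\alpha}}\dd\alpha-\sqrt2=\frac{\sqrt2}3 .
\]
So $j(y)\le(2\sqrt2-y)/3$ on $[0,\sqrt2]$. Next, substituting $u=\cos(\theta/2)$ in the second integral,
\[
\int w\dd\theta=\frac1\pi+\frac14,\qquad\int w\,y\dd\theta=\frac4\pi\int_{1/\sqrt2}^1(4u^4-2u^2)\dd u=\frac{8+4\sqrt2}{15\pi}.
\]
It follows that $\int w\,j(y)\dd\theta<0.43921$, and therefore
\[
I_1\le\frac3{\sqrt2}\bigg(\frac{0.43921}{2\pi}\sqrt r+0.04261\Big(\frac1\pi+\frac14\Big)r\bigg)\le0.1483\sqrt r+0.0514\,r.
\]
For $r\le0.16$ we have $\sqrt{1+2r/3}\le1+r/3$ and $r^{3/2}\le0.4\,r$, so
\begin{equation}\label{I1}
\sqrt{1+\frac{2r}3}\;I_1\le0.1483\sqrt r+0.074\,r .
\end{equation}

For $I_2$, Lemma \ref{lem:dos}, the bound $a(x)\le1/(1+2x)$ and \eqref{nu} give
\begin{equation}\label{I2}
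I_2\le\frac r{16\pi}\log\Big(1+\frac{16}r\Big)+0.0304\,r\le\Big(0.02\log\frac1r+0.086\Big)r,
\end{equation}
where we used $1+16/r\le16.16/r$.

Finally, \eqref{green} gives $r\int D^{-1}\dd k\le0.075$ for $r\le0.16$. The last term of \eqref{split} and the term $T\log2/r$ of Lemma \ref{lem:functional} therefore add up to at most $2T/r$. Inserting \eqref{I1} and \eqref{I2} in \eqref{split} and applying Lemma \ref{lem:functional} proves the theorem. \qed

\subsection{Proof of Theorems \ref{thm:log} and \ref{thm:plane}}
Let $\eta_\ell=3\int K_\ell\,\la^{-1/2}\dd p$. The function $\la^{-1/2}$ is integrable and $K_\ell\to0$ almost everywhere, so $\eta_\ell\to0$ by dominated convergence. Since $U\le3\la^{-1/2}+3T/D$, inequalities \eqref{block1} and \eqref{green} give
\[
\sigma(r,T)+\frac3{4\pi}\,T\log\frac1r\ge B_\ell(r,T)-\eta_\ell-T .
\]
Let $(r,T)\to(0,0)$ using \eqref{block3}, and then let $\ell\to\infty$. This proves the lower bound in Theorem \ref{thm:log}.

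For Theorem \ref{thm:plane}, note that $K_R$ is a product of two one-dimensional kernels with values in $[0,1]$. Each is an average of functions $\cos(np_j)$ with $|n|<R$. From $1-\cos nt\le n^2(1-\cos t)$ we get $1-K_R\le R^2\la$. Hence $(K_\ell-K_R)_+$ is bounded both by $K_\ell$ and by $\min(1,R^2\la)$. By Lemma \ref{lem:dos},
\[
\int\min\Big(\frac1\la,R^2\Big)\dd p\le\frac{1+\log(8R^2)}{4\pi}+0.1216\le\frac{\log R}{2\pi}+0.37 .
\]
Now \eqref{block2} yields
\[
B_R(0,T)+\frac3{2\pi}\,T\log R\ge B_\ell(0,T)-\eta_\ell-2T.
\]
The right side does not depend on $R$, and we conclude as before.

It remains to prove the upper bound in Theorem \ref{thm:log}, for which we follow \cite{MW}. Work in the Gibbs state of $H_h=H-h\sum_xN_x^3$ with $h>0$, and let $\mu$ be the expectation of $L^{-3}\sum_xN^3_x$. Apply Bogoliubov's inequality
\[
\big|\langle[W,Y]\rangle\big|^2\le\frac\beta2\,\langle YY^*+Y^*Y\rangle\,\big\langle[W^*,[H_h,W]]\big\rangle
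\]
to $Y=L^{-3/2}\sum_xe^{ik\cdot x}N^1_x$ and $W=L^{-3/2}\sum_xe^{-ik\cdot x}S^2_x$. The left side is $\mu^2$. The double commutator has expectation at most $(D(k)+h)/2$, since $\|S^1_xS^1_y+S^3_xS^3_y\|=\frac12$. The average of $\langle Y^*Y\rangle$ over $k$ is $\frac14$. Thus
\[
8T\mu^2\Big[\frac1{D+h}\Big]\le1 .
\]
Letting $L\to\infty$ and then $h\downarrow0$ gives $8T\,m(r,T)^2\int D^{-1}\dd k\le1$. The claim follows from \eqref{KT} and \eqref{green}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
For $0<r\le2\cdot10^{-4}$ we have
\[
0.1483\sqrt r+\Big(0.16+0.02\log\frac1r\Big)r\le0.002098+0.000067 .
\]
If $T\le10^{-5}r$, then Theorem \ref{thm:transfer} and \eqref{m0} give
\[
\sigma(r,T)\ge0.00228-0.002165-0.00002>9\cdot10^{-5}.
\]

For the second part, note that $0.00228-\frac3{4\pi}\cdot0.009>1.3\cdot10^{-4}$. By Theorem \ref{thm:log}, there is $r_1>0$ such that $\sigma(r,T)\ge9\cdot10^{-5}$ whenever $0<r\le r_1$ and $T\le0.009/\log(1/r)$. For $r_1<r\le2\cdot10^{-4}$, the first part covers all $T\le10^{-5}r_1$. Since $\log(1/r)>1$, we may take $c=\min(0.009,\,10^{-5}r_1)$. \qed

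\end{document}
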